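# Decay for one-dimensional dissipative balance laws: a short proof at the endpoint and a counterexample below it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Kawashima stated that solutions of one-dimensional partially dissipative balance laws, with data small in $B^{3/2}_{2,1}\cap\dot B^{-s}_{2,\infty}$, decay at the heat rate for $1/4<s\le1/2$. We give a one-page proof for $s=1/2$. We also show that the statement is false for every $0<s<1/2$. For these $s$ our proof gives the heat rate up to times of order $E_0^{-4/(1-2s)}$, where $E_0$ is the size of the data, and this exponent is sharp.

## 1. Setting and results

Consider $U_t+F(U)_x=G(U)$ on $\mathbb R$, near an equilibrium $\bar U$. As in [XK1, XK3], assume that the system has a dissipative entropy in the sense of [KY1] and satisfies the Shizuta–Kawashima condition [SK].

In [XK3] the perturbation equation is written with a constant symmetrizer $A^0>0$. Replace the unknown $z$ there by $(A^0)^{1/2}z$ and multiply the equation by $(A^0)^{-1/2}$. It becomes
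$$z_t+Az_x+Lz=P(z)_x+LR(z),\qquad z(0)=z_0, \tag{1}$$
with the following properties.

- $A$ and $L$ are real symmetric, and $L\ge0$.
- There is a real skew-symmetric $K$ such that the symmetric part of $KA$ is positive definite on $\ker L$.
- $P$ and $R$ are smooth and $O(|z|^2)$. The quadratic source can be written as $LR$ because it takes values in $(\ker L)^\perp=\operatorname{ran}L$.

The solution under study is the one given by [XK1, Theorem 1.5]. If $\|z_0\|_{B^{3/2}_{2,1}}$ is small, there is a unique global classical solution $z\in C([0,\infty);B^{3/2}_{2,1})\cap C^1([0,\infty);B^{1/2}_{2,1})$, and
$$\sup_{t\ge0}\|z(t)\|_{B^{3/2}_{2,1}}\le C\|z_0\|_{B^{3/2}_{2,1}}. \tag{2}$$

We write $\|\cdot\|$ for the $L^2(\mathbb R)$ norm, $\langle t\rangle=1+t$, and
$$E_0=\|z_0\|_{B^{3/2}_{2,1}}+\|z_0\|_{\dot B^{-s}_{2,\infty}}.$$

### Previous results

Bianchini, Hanouzet and Natalini [BHN], and Kawashima and Yong [KY2], proved heat-like decay for small integrable data of higher Sobolev regularity. Xu and Kawashima [XK2] treated critical regularity in dimension at least three.

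In dimension one, the main theorem of [XK3] (Theorem 1.1) asserts that for $1/4<s\le1/2$ and small $E_0$,
$$\|z(t)\|\lesssim E_0\langle t\rangle^{-s/2},\qquad \|z(t)\|_{\dot B^\ell_{2,1}}\lesssim E_0\langle t\rangle^{-(s+\ell)/2}\quad(0<\ell\le\tfrac12). \tag{3}$$
All references to [XK3] are to the October 2014 arXiv text. I have not examined the later journal version.

The later critical-regularity results known to me do not cover general one-dimensional systems.

- Crin-Barat and Danchin [CD] use a Lyapunov functional for $2\times2$ systems modelled on the damped Euler equations. They need no smallness in $\dot B^{-s}_{2,\infty}$.
- Crin-Barat, Shou and Zhu [CSZ] obtain these rates for $-1/2<s\le1/2$ under extra structural conditions. In particular, the linear and nonlinear fluxes of the conserved variables must vanish on $\ker L$.
- The decay characterization of Shou, Xu and Zhang [SXZ] concerns data in $\dot B^{\sigma_1}_{p,\infty}$ with $-d/p\le\sigma_1<d/p-1$. This range is empty for $d=1$, $p\ge2$.

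### What is new

**Theorem 1.** *Let $0<s\le1/2$. There are $\epsilon_0,C>0$, depending only on $s$ and the system, such that*
$$\|z(t)\|_{\dot B^\ell_{2,1}}\le CE_0\langle t\rangle^{-(s+\ell)/2}\qquad(0\le\ell\le\tfrac12)$$
*whenever $E_0\langle t\rangle^{(1-2s)/4}\le\epsilon_0$. In particular, for $s=1/2$ and $E_0\le\epsilon_0$, this holds for all $t\ge0$.*

For $s=1/2$ this is (3), with $L^2$ improved to $\dot B^0_{2,1}$. Since $L^1\subset\dot B^{-1/2}_{2,\infty}$, it also contains the whole $L^1$–$L^2$ result [XK3, Theorem 1.2].

I do not prove (3) for all times when $1/4<s<1/2$, because it is false there. Let $v=(u,w)\in\mathbb R\times\mathbb C=\mathbb R^3$, $p\in\mathbb R^3$ and $z=(v,p)$. Consider
$$v_t+p_x+f(v)_x=0,\qquad p_t+v_x=-p,\qquad f(u,w)=\big(\tfrac12|w|^2,\;uw\big). \tag{4}$$

**Theorem 2.** *System (4) satisfies all the hypotheses above. Let $0<s<1/2$.*

1. *There are smooth data with arbitrarily small $E_0$ whose solutions satisfy*
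$$\limsup_{t\to\infty}t^{s/2}\|z(t)\|=\infty .$$
2. *Theorem 1 fails for (4) if $(1-2s)/4$ is replaced by any smaller exponent.*

Thus Theorem 1 proves (3) for the only $s$ in the stated range for which it holds in general.

The argument of [XK3] breaks down for $s<1/2$ at two places in Step 2 of the proof of its Proposition 4.1.

- The Gagliardo–Nirenberg inequality is used with exponent $\theta=(\alpha+s-\frac12)/(\alpha-\varepsilon)$, where $\varepsilon\ge1-2s$. This exponent exceeds $1$.
- The quantity $\|z(\tau)\|^2_{\dot B^{1/2}_{2,1}}$ is given the rate $\langle\tau\rangle^{-1}$. The bootstrap provides only $\langle\tau\rangle^{-s-1/2}$.

### Why the proof is simpler

The proof of Theorem 1 is Section 2 alone. It is a two-norm Duhamel argument in the style of Kato [Ka]. As in [XK3], the bound (2) absorbs the derivative lost at high frequencies. There are two simplifications.

First, the source term gains a factor $|\xi|$ at low frequencies. This gain is imported from [KY2] in [XK3], and is obtained from an analysis of the Green function in [BHN]. Here it follows from one matrix identity.

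Second, the main nonlinear term is estimated in $L^2$ on the whole time interval. This removes the negative Besov estimates of the nonlinearity, the fractional Gagliardo–Nirenberg inequalities, the different derivative counts on $[0,t/2]$ and $[t/2,t]$, and the separate treatment of $\ell=0$.

No decay estimate, linear or nonlinear, is quoted. Besides (2), we use Bernstein's inequality and the standard bounds in $B=B^{3/2}_{2,1}$ [BCD, Corollary 2.86 and Theorem 2.87]:
$$\|gh\|_B\lesssim\|g\|_{L^\infty}\|h\|_B+\|h\|_{L^\infty}\|g\|_B,\qquad \|n(g)\|_B\le C(n,\|g\|_{L^\infty})\|g\|_B, \tag{5}$$
where $n$ is smooth and $n(0)=0$.

## 2. Proof of Theorem 1

### Step 1. The linear flow

Put $S(t)=e^{-t(i\xi A+L)}$ and $\rho=\xi^2/(1+\xi^2)$. We claim that
$$|S(t)|\lesssim e^{-c\rho t},\qquad |S(t)L|\lesssim e^{-ct}+|\xi|e^{-c\rho t}. \tag{6}$$

The first bound is the classical one of [UKS, SK]. For $y'=-(i\xi A+L)y$, set
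$$\mathcal H=|y|^2-\gamma\frac{\xi}{1+\xi^2}\,(iKy,y).$$
Then
$$\mathcal H'=-2(Ly,y)-2\gamma\rho\operatorname{Re}(KAy,y)+O\big(\gamma\sqrt\rho\,|Ly||y|\big).$$
By hypothesis, $(Ly,y)\ge c|Ly|^2$ and $\operatorname{Re}(KAy,y)\ge c|y|^2-C|Ly|^2$. For small $\gamma>0$ we therefore have $\mathcal H\approx|y|^2$ and $\mathcal H'\le-c\rho\mathcal H$. This gives the first bound.

For the second, integrate the $\tau$-derivative of $S(t-\tau)e^{-\tau L}L$:
$$S(t)L=e^{-tL}L-i\xi\int_0^tS(t-\tau)\,A\,e^{-\tau L}L\,d\tau .$$
Since $L$ is symmetric and nonnegative, $|e^{-\tau L}L|\lesssim e^{-2c\tau}$ after decreasing $c$. The first bound and $\rho\le1$ now give the second.

### Step 2. One integral inequality

Let $N=(P(z),R(z))$. We can write $N=\sum_kz^kn_k(z)$, where $z^k$ are the components of $z$ and $n_k$ is smooth with $n_k(0)=0$. By (2) and (5),
$$\|N\|_{L^1}\lesssim\|z\|^2,\qquad \|N\|\lesssim\|z\|\,\|z\|_{L^\infty},\qquad \|N\|_{B^{3/2}_{2,1}}\lesssim E_0\|z\|_{L^\infty}. \tag{7}$$

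Write $g_j=\dot\Delta_jg$ for the dyadic blocks, so that $\|g\|_{\dot B^\ell_{2,1}}=\sum_{j\in\mathbb Z}2^{j\ell}\|g_j\|$. Duhamel's formula, Plancherel's theorem and (6) give
$$\|z_j(t)\|\lesssim e^{-c4^jt}\|z_j(0)\|+\int_0^t\big(2^je^{-c4^j(t-\tau)}+e^{-c(t-\tau)}\big)\|N_j\|\,d\tau\qquad(j\le0),$$
$$\|z_j(t)\|\lesssim e^{-ct}\|z_j(0)\|+\int_0^te^{-c(t-\tau)}\,2^j\|N_j\|\,d\tau\qquad(j>0).$$

Multiply by $2^{j\ell}$ and sum. For the heat factors use
$$\sum_{j\le0}2^{ja}e^{-c4^jt}\lesssim\langle t\rangle^{-a/2}\qquad(a>0),$$
together with $\|z_j(0)\|\le2^{js}E_0$ and $\|N_j\|\lesssim\|N\|$. For the remaining low-frequency term use $\|N_j\|\lesssim2^{j/2}\|N\|_{L^1}$. With (7) we obtain, uniformly for $0\le\ell\le1/2$,
$$\begin{aligned}\|z(t)\|_{\dot B^\ell_{2,1}}\lesssim{}&E_0\langle t\rangle^{-\frac{s+\ell}2}+\int_0^t\langle t-\tau\rangle^{-\frac{1+\ell}2}\|z\|\,\|z\|_{L^\infty}\,d\tau\\&+\int_0^te^{-c(t-\tau)}\big(\|z\|^2+E_0\|z\|_{L^\infty}\big)\,d\tau .\end{aligned} \tag{8}$$

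### Step 3. Bootstrap

The function
$$X(t)=\sup_{0\le\tau\le t}\Big(\langle\tau\rangle^{\frac s2}\|z(\tau)\|+\langle\tau\rangle^{\frac s2+\frac14}\|z(\tau)\|_{L^\infty}\Big)$$
is continuous, and $X(0)\lesssim E_0$. For $0\le a,b\le3/4$ we have
$$\int_0^t\langle t-\tau\rangle^{-a}\langle\tau\rangle^{-b}\,d\tau\lesssim\langle t\rangle^{1-a-b}.$$
Taking $a=\frac{1+\ell}2$ and $b=s+\frac14$, the first integral in (8) is $\lesssim X^2\langle t\rangle^{\frac14-\frac\ell2-s}$. The second is $\lesssim X^2\langle t\rangle^{-s}+E_0X\langle t\rangle^{-\frac s2-\frac14}$. Since $\ell\le1/2$,
$$\langle t\rangle^{\frac{s+\ell}2}\|z(t)\|_{\dot B^\ell_{2,1}}\lesssim E_0+E_0X(t)+\langle t\rangle^{\frac{1-2s}4}X(t)^2. \tag{9}$$

Now $\|z\|\le\|z\|_{\dot B^0_{2,1}}$ and $\|z\|_{L^\infty}\lesssim\|z\|_{\dot B^{1/2}_{2,1}}$, and the right side of (9) is nondecreasing in $t$. Hence
$$X(t)\lesssim E_0+E_0X(t)+\langle t\rangle^{\frac{1-2s}4}X(t)^2 .$$
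If $\epsilon_0$ is small, continuity gives $X(t)\lesssim E_0$ as long as $E_0\langle t\rangle^{(1-2s)/4}\le\epsilon_0$. Inserting this in (9) proves Theorem 1. ∎

**Remark.** Suppose that $R=0$ and that $P$ takes values in $\operatorname{ran}L$, as for the damped Euler equations. Then (3) holds for all times and all $0<s\le1/2$.

Indeed, the second bound in (6) now applies to $P$. The kernel in the first integral of (8) improves to $\langle t-\tau\rangle^{-1-\ell/2}$, and the term $\|z\|^2$ disappears. That integral is then
$$\lesssim X^2\langle t\rangle^{-s-1/4}\log(2+t)\lesssim X^2\langle t\rangle^{-(s+\ell)/2},$$
so (9) holds without the growing factor.

## 3. Proof of Theorem 2

Fix $0<s<1/2$. The idea is to let $w$ be a rapidly oscillating wave packet. It is very small in $\dot B^{-s}_{2,\infty}$ and is damped quickly. But $|w|^2$ does not oscillate, so before $w$ disappears it creates a long wave in $u$, which then decays only by diffusion.

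### 3.1. The hypotheses

Since $f=\nabla(\frac12u|w|^2)$, the flux of (4) has a symmetric Jacobian. The source is $-Lz$ with $L=\operatorname{diag}(0,I)$. Both the set of equilibria and the orthogonal complement $\mathcal M$ of the range of the source equal $\{p=0\}$.

Hence $\eta=\frac12|z|^2$ meets the four requirements for an entropy in [KY1] (see [XK1, Definition 1.1]):

- it is strictly convex;
- it symmetrizes the flux;
- $\nabla\eta(z)\in\mathcal M$ exactly at equilibria;
- the source Jacobian times $(D^2\eta)^{-1}$, namely $-L$, is symmetric and nonpositive with kernel $\mathcal M$.

Finally, with
$$A=\begin{pmatrix}0&I\\I&0\end{pmatrix},\qquad K=\begin{pmatrix}0&I\\-I&0\end{pmatrix},$$
the matrix $KA=\operatorname{diag}(I,-I)$ is positive on $\ker L$. This is the Shizuta–Kawashima condition.

### 3.2. The viscous model

Fix a nonzero Schwartz function $\phi$ with $\hat\phi$ supported in $[-1,1]$. For small $\varepsilon>0$ put
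$$\delta=\varepsilon^{s/4},\qquad T=\varepsilon^{-2}.$$
Let $v=(u,w)$ solve $v_t+f(v)_x=\varepsilon^2v_{xx}$, that is,
$$u_t+\tfrac12(|w|^2)_x=\varepsilon^2u_{xx},\qquad w_t+(uw)_x=\varepsilon^2w_{xx}, \tag{10}$$
with $u(0)=0$ and $w(0)=\delta^2\phi(x)e^{ix/\varepsilon}$.

Since $f$ is a gradient,
$$\|v(t)\|^2+2\varepsilon^2\int_0^t\|v_x\|^2\,d\tau=\delta^4\|\phi\|^2. \tag{11}$$
The solution is global and lies in every $H^k$. Indeed, $\frac d{dt}\|v\|_{H^k}^2\le C_{k,\varepsilon}\|v\|_{L^\infty}^2\|v\|_{H^k}^2$, and $\|v\|_{L^\infty}^2\le\|v\|\|v_x\|$ is integrable on bounded time intervals by (11).

**Proposition 3.** $\displaystyle\liminf_{\varepsilon\to0}\delta^{-4}\|u(T)\|>0$.

*Proof.* Constants in this proof are independent of $\varepsilon$.

**(a) The packet decays exponentially up to time $c/\delta$.** We use a real phase and a complex amplitude, as in Grenier [Gr]. Seek the solution in the form
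$$u=\delta^2q,\qquad w=\delta^2e^{-t}a\,e^{i\Phi/\varepsilon},\qquad \Phi_t+u\Phi_x=0,\qquad \Phi_x=1+\delta b .$$
This leads to the following system for $Y=(q,b,a)$, with $q,b$ real and $Y(0)=(0,0,\phi)$:
$$\begin{aligned}q_t-\varepsilon^2q_{xx}&=-\tfrac12\delta^2e^{-2t}(|a|^2)_x,\\ b_t&=-\delta\,\big(q(1+\delta b)\big)_x,\\ a_t-\varepsilon^2a_{xx}&=-\delta^2(qa)_x-\delta b(2+\delta b)a+i\varepsilon\big(2(1+\delta b)a_x+\delta b_xa\big).\end{aligned} \tag{12}$$
Each right side is a sum of monomials of degree one to three in $Y,\bar Y$. Each monomial contains at most one derivative. Its coefficient is $O(\delta)$, because $\varepsilon\le\delta$.

We solve (12) by the Cauchy–Kovalevskaya method with a shrinking Fourier weight (compare [Ch]). Let $\lambda\ge1$. For $0\le t\le t_*=1/(\lambda\delta)$, define
$$[g]_t=\int e^{(1-\lambda\delta t)(1+|\xi|)}|\hat g(\xi)|\,d\xi,$$
$$\|g\|_*=\sup_{t\le t_*}[g(t)]_t+\lambda\delta\int_0^{t_*}\big([g(t)]_t+[g_x(t)]_t\big)\,dt .$$

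If $g_t-\nu g_{xx}=k$ with $\nu\ge0$, then $|\hat g(t)|\le|\hat g(0)|+\int_0^t|\hat k|\,d\tau$. Multiplying by the weight and integrating gives
$$\|g\|_*\le2[g(0)]_0+2\int_0^{t_*}[k(t)]_t\,dt .$$

Moreover $[gh]_t\le C[g]_t[h]_t$ and $[\bar g]_t=[g]_t$. So for each monomial $k$ in (12), $\int_0^{t_*}[k]_t\,dt$ is at most $C/\lambda$ times the product of the $\|\cdot\|_*$ norms of its factors. To see this, use the integral part of the norm on one factor (the differentiated one, if any) and the supremum on the others.

Fix $\lambda$ large, depending only on $\phi$. The Duhamel map of (12) is then a contraction on the ball $\|Y\|_*\le3[\phi]_0$.

Put $t_1=t_*/2$. On $[0,t_1]$ the fixed point $Y$ is smooth, and $Y,Y_x,Y_{xx}$ are bounded uniformly in $\varepsilon$. Hence $|a_t|\le C\delta$ by (12).

Define $\Phi=x-\int_0^t\delta^2q(1+\delta b)\,d\tau$. The equation for $b$ gives $\Phi_x=1+\delta b$, and so $\Phi_t+\delta^2q\,\Phi_x=0$. The ansatz therefore yields a bounded solution of (10) with the prescribed data. Bounded solutions of this semilinear heat system are unique, by Duhamel's formula, so this solution is $v$.

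Writing $r=\delta^{-2}|w|$, we have shown that for $0\le t\le t_1$,
$$|u|\le C\delta^2,\qquad r\le Ce^{-t},\qquad \big|r-e^{-t}|\phi|\big|\le C\delta te^{-t}. \tag{13}$$

**(b) The packet stays negligible afterwards.** Since $u$ is real, Kato's inequality gives
$$r_t+(ur)_x\le\varepsilon^2r_{xx}$$
in distributions. (Differentiate $(|w|^2+\kappa^2)^{1/2}$ and let $\kappa\to0$.) Testing against cutoffs of $1$ shows that $\|r(t)\|_{L^1}$ is nonincreasing. Testing against cutoffs of $(1+x^2)^{1/2}$ and using (13) gives
$$\int|x|\,r(t_1,x)\,dx\le C+Ct_1(\delta^2+\varepsilon^2)\le C .$$
Split $\int r(t_1,x)\,dx$ at $|x|=e^{t_1/2}$. Using (13) inside and the last bound outside, we get
$$\|r(t)\|_{L^1}\le\|r(t_1)\|_{L^1}\le Ce^{-t_1/2}\qquad(t\ge t_1).$$

By (11), $\int_0^\infty\|r_x\|^2\,dt\le C\varepsilon^{-2}$. Nash's inequality $\|r\|^2\le C\|r\|_{L^1}^{4/3}\|r_x\|^{2/3}$ and Hölder's inequality now give
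$$\int_{t_1}^T\|r\|^2\,dt\le Ce^{-2t_1/3}\,T^{2/3}\varepsilon^{-2/3}=C\varepsilon^{-2}e^{-2t_1/3}.$$
This tends to $0$, because $t_1=\varepsilon^{-s/4}/(2\lambda)$.

For $t\le t_1$, (13) and $\|r\|_{L^1}\le\|\phi\|_{L^1}$ give $\|r^2-e^{-2t}|\phi|^2\|_{L^1}\le C\delta te^{-t}$. Combining the two time ranges,
$$\int_0^T\big\|r^2-e^{-2t}|\phi|^2\big\|_{L^1}\,dt\longrightarrow0 . \tag{14}$$

**(c) A long wave remains.** By the first equation of (10), by (14) and by dominated convergence, for each $\xi$,
$$\delta^{-4}\hat u(T,\xi)=-\frac{i\xi}2\int_0^Te^{-\xi^2(1-\varepsilon^2t)}\,\widehat{r^2}(t,\xi)\,dt\longrightarrow-\frac{i\xi}4e^{-\xi^2}\,\widehat{|\phi|^2}(\xi).$$
The limit is a nonzero continuous function. Fatou's lemma finishes the proof. ∎

For $g\in H^1$ define
$$m(g)=\|g\|^s\|g_x\|^{1-s}.$$
The Fourier transform of $v(0)$ is supported in $|\xi|\ge1/(2\varepsilon)$. So $v(0)=g_x$ for a Schwartz function $g$ with $\|g\|\le2\varepsilon\|v(0)\|$. Thus $m(g)\le C\varepsilon^s\delta^2=C\delta^6$, and Proposition 3 gives
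$$\frac{\|v(T)\|}{m(g)}\ge c\,\delta^{-2}\longrightarrow\infty\qquad(\varepsilon\to0). \tag{15}$$

### 3.3. Transfer to the hyperbolic system

By Bernstein's inequality, data of the form $z_0=(H_x,0)$ satisfy
$$E_0\le C\big(m(H)+\|H_x\|_{H^2}\big). \tag{16}$$

Take a nonzero $H\in C_c^\infty(\mathbb R;\mathbb R^3)$ and put $H^h(x)=H(hx)$. Then
$$m(H^h)=h^{1/2-s}m(H),\qquad \|H^h_x\|_{H^2}=O(h^{1/2})\quad(h\to0).$$
Since $0<s<1/2$, for all small $h$ the datum $(H^h_x,0)$ satisfies
$$\|H_x^h\|_{H^2}\le m(H^h),\qquad E_0\le Cm(H^h)=Ch^{1/2-s}m(H)\longrightarrow0, \tag{17}$$
with $C$ independent of $H$ and $h$. So for small $h$, [XK1] provides a global solution $z^h$ of (4) with this datum.

**Lemma 4.** *For every $\Lambda>0$ there is a nonzero $H\in C_c^\infty$ such that, for all small $h$ and with $t_h=h^{-2}$,*
$$t_h^{s/2}\|z^h(t_h)\|\ge\Lambda\,m(H^h).$$

*Proof.* By (15), fix $\varepsilon$ such that $\|v(T)\|>\Lambda m(g)$. Let $\tilde g\in C_c^\infty$, to be chosen close to $g$, and set $H=\varepsilon^{-2}\tilde g$. With $\beta=h^2/\varepsilon^2\le1$, write
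$$z^h(t,x)=\varepsilon^{-2}\big(h\tilde v,\;h^2\tilde p\big)(\beta t,hx).$$
Then (4) becomes
$$\tilde v_t+\varepsilon^2\tilde p_x+f(\tilde v)_x=0,\qquad \beta\tilde p_t+\tilde v_x+\tilde p=0,\qquad(\tilde v,\tilde p)(0)=(\tilde g_x,0).$$

Since $f$ is quadratic, the differences $V=\tilde v-v$ and $\Pi=\tilde p+v_x$ satisfy
$$V_t+\varepsilon^2\Pi_x+\big(Df(v)V+f(V)\big)_x=0,\qquad \beta\Pi_t+V_x+\Pi=\beta v_{xt}.$$
Take the $L^2$ products with $V$ and $\varepsilon^2\Pi$ and add. Because $Df(v)$ is symmetric and $\int V\cdot f(V)_x\,dx=0$,
$$\frac d{dt}\big(\|V\|^2+\varepsilon^2\beta\|\Pi\|^2\big)\le C\|v_x\|_{L^\infty}\|V\|^2+\varepsilon^2\beta^2\|v_{xt}\|^2 .$$
Gronwall's lemma gives
$$\|V(T)\|^2\le C_\varepsilon\big(\|\tilde g_x-g_x\|^2+\beta\big),$$
with $C_\varepsilon$ independent of $\tilde g$ and $h$.

Choose $\tilde g$ close enough to $g$ in $H^1$. Then $\|\tilde v(T)\|\ge\Lambda m(\tilde g)$ for all small $h$. Since $\beta t_h=T$,
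$$t_h^{s/2}\|z^h(t_h)\|\ge h^{1/2-s}\varepsilon^{-2}\|\tilde v(T)\|\ge\Lambda h^{1/2-s}m(H)=\Lambda m(H^h).\qquad∎$$

**Proof of part 2.** Let $\gamma<(1-2s)/4$. By (17), $E_0\langle t_h\rangle^\gamma\to0$ as $h\to0$. Yet Lemma 4 and (17) give $t_h^{s/2}\|z^h(t_h)\|\ge\Lambda E_0/C$, and $\Lambda$ is arbitrary. ∎

### 3.4. A single solution that decays too slowly

**Proof of part 1.** Fix a small $\mu>0$. For each $n\ge1$ apply Lemma 4 with $\Lambda=4^n$ and a sufficiently small $h$. We obtain functions $H_n\in C_c^\infty$, increasing times $T_n\to\infty$, and solutions $z^{(n)}$ with data $(H_n',0)$, such that
$$\|H_n'\|_{H^2}\le m(H_n)\le2^{-n}\mu,\qquad T_n^{s/2}\|z^{(n)}(T_n)\|\ge4^nm(H_n).$$
Choose integers $M_n\ge1$ with
$$2^{-n}\mu\le\sqrt{M_n}\,m(H_n)\le2^{1-n}\mu .$$

From left to right on the line, place $M_1$ translates of $H_1$, then $M_2$ translates of $H_2$, and so on. Arrange that each translate of $H_n$ is supported in an interval at distance more than $4T_n$ from all the other such intervals. Let $\Gamma_n$ be the sum of the translates of $H_n$, and put
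$$z_0=\Big(\sum_n\Gamma_n',\;0\Big).$$
This datum is smooth. Since the supports are disjoint,
$$\|\Gamma_n'\|_{H^2}\le m(\Gamma_n)=\sqrt{M_n}\,m(H_n).$$
By (16) and the triangle inequality, $E_0\le C\mu$. Let $z$ be the corresponding global solution.

By (2), if $\mu$ is small, the characteristic speeds along $z$ and along every $z^{(n)}$ have modulus at most $2$. We use finite propagation speed for classical solutions of symmetric hyperbolic systems: two such solutions that agree initially on $[x-2t,x+2t]$ agree at $(t,x)$.

Let $I$ be the interval carrying one translate of $H_n$. The corresponding translate of $z^{(n)}(T_n)$ is supported in $I+[-2T_n,2T_n]$. It equals $z(T_n)$ there, because the two data agree on $I+[-4T_n,4T_n]$. The $M_n$ intervals $I+[-2T_n,2T_n]$ are disjoint. Therefore
$$T_n^{s/2}\|z(T_n)\|\ge\sqrt{M_n}\,4^nm(H_n)\ge2^n\mu\longrightarrow\infty .\qquad∎$$
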